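\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Convergence of the free energy series of the Heisenberg spin chain in a magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Granet, Jacobsen and Saleur expanded the free energy of the XXZ chain with magnetization per site $\sigma$ in powers of $m=1/2-\sigma$. They observed numerically that the series converges on the whole physical range $0\le m\le 1/2$. We prove that, for anisotropy $-1<\Delta\le1$, this is true if and only if $\Delta\ge0$. For $0<\Delta\le1$ the radius of convergence is exactly $1/2$, and the truncation error after $n$ terms is $O(n^{-2})$ up to and including zero field. For the Heisenberg chain the error at zero field is asymptotic to $\pi^2/(8n^2\log^2n)$. For $\Delta=\cos\gamma<0$, a singularity at negative $m$ limits the radius to at most $(\pi-\gamma)/2\gamma<1/2$.
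\end{abstract}

\section{Introduction}

The periodic XXZ spin-$1/2$ chain in a magnetic field $h$ has the Hamiltonian
\begin{equation}
\mathcal H=\sum_{j=1}^N 2\Big(S^x_jS^x_{j+1}+S^y_jS^y_{j+1}+\Delta\big(S^z_jS^z_{j+1}-\tfrac14\big)\Big)-hS^z_j\,,\qquad \Delta=\cos\gamma\,,\quad 0\le\gamma<\pi\,.
\end{equation}
Its magnetization curve is determined by the free energy $F(m)$, that is, the lowest zero-field energy per site at magnetization $\sigma=1/2-m$. Indeed $h=-F'(m)$, and saturation occurs at $h_c=2(1+\Delta)$. The Bethe ansatz gives $F$ through an integral equation on a finite interval \cite{griffiths,yy,korepin}, which has been justified rigorously \cite{kozlowski,dkkmt}. Its solution has been studied for real intervals \cite{yy,dgk}, and the behaviour at small field is well understood \cite{griffiths,yy,lukyanov}.

Granet, Jacobsen and Saleur \cite{gjs} found an algebraic recurrence for all the coefficients of
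\begin{equation}\label{series}
F(m)=\sum_{n\ge1}f_nm^n=-2(1+\Delta)m+\frac{\pi^2}{3}m^3+\frac{2\pi^2\Delta}{3(1+\Delta)}m^4+\dots
\end{equation}
From numerical data they concluded that the radius of convergence is $1/2$. At $\Delta=1$ and $m=1/2$ they found an error of order $n^{-2}$, and left open whether it carries a logarithm. They later studied negative $m$ with a different expansion \cite{gjs2}, and the analogous convergence question for the Lieb--Liniger gas has been examined numerically \cite{ristivojevic}. To our knowledge, the convergence of \eqref{series} on the physical range has not been proved for any $\Delta\neq0$. It depends on all the singularities of $F$ at complex $m$, which estimates on real intervals do not control.

In this paper we decide the question for every $-1<\Delta\le1$. At $\Delta=0$ the function $F=-\frac2\pi\sin\pi m$ is entire. The other cases are as follows.

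\begin{theorem}
\begin{enumerate}
\item[(i)] For $0<\Delta\le1$, the series \eqref{series} has radius of convergence exactly $1/2$, and $f_n=O(2^nn^{-3})$. The series for $F$ and for $h=-F'$ converge absolutely to their physical values for all $0\le m\le1/2$.
\item[(ii)] For $\Delta=1$, one has $f_n\sim\dfrac{\pi^2\,2^n}{4n^3\log^2n}$.
\item[(iii)] For $-1<\Delta<0$, the radius of convergence is at most $\dfrac{\pi-\gamma}{2\gamma}<\dfrac12$.
\end{enumerate}
\end{theorem}

Part (iii) shows that the observation of \cite{gjs} does not extend to negative $\Delta$. The main work is part (i). For $\Re m<0$ we confine the Bethe roots to a fixed domain by sign arguments. For $\Re m\ge0$ we invert the map from the Fermi rapidity $\Lambda$ to $m$ by the argument principle. The key fact there is that $\Re m>1/2$ along a half-line $\Im\Lambda=1/2$.

\section{The Bethe equations at complex density}

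We need three standard forms of the equations \cite{griffiths,yy,korepin,dgk}.

\subsubsection*{The root density}
We measure rapidities in units of $\gamma$, and set $b=(\pi-\gamma)/\gamma$, $J=\sin\gamma/\gamma$ and
\begin{equation}
a(\lambda)=\frac{\gamma}{2\pi}\,\frac{\sin\gamma}{\sinh^2\gamma\lambda+\sin^2\frac\gamma2}\,,\qquad
K(\lambda)=\frac{\gamma}{2\pi}\,\frac{\sin2\gamma}{\sinh^2\gamma\lambda+\sin^2\gamma}\,.
\end{equation}
The Heisenberg chain is the limit $\gamma=0$, $b=\infty$, where these functions become $a_0=1/(2\pi(\lambda^2+\frac14))$ and $K_0=1/(\pi(\lambda^2+1))$. Their Fourier transforms are
\begin{equation}
\hat a(\omega)=\frac{\sinh(b\omega/2)}{\sinh((b+1)\omega/2)}\,,\qquad \hat K(\omega)=\frac{\sinh((b-1)\omega/2)}{\sinh((b+1)\omega/2)}\,.
\end{equation}
Let $K$ also denote convolution by $K$ on $[-\Lambda,\Lambda]$. The density $\rho$ and the dressed charge $Z$ are defined by
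\begin{equation}\label{particles}
(1+K)\rho=a\,,\quad (1+K)Z=1\,,\qquad m=\int_{-\Lambda}^\Lambda\rho=\int_{-\Lambda}^\Lambda aZ\,,\quad F=-2\pi J\int_{-\Lambda}^\Lambda a\rho\,.
\end{equation}
For complex $\Lambda$ we integrate along the straight segment. The functions $m(\Lambda)$ and $F(\Lambda)$ are holomorphic wherever $1+K$ is invertible and the kernels have no poles.

We will often use the following \emph{endpoint rule}. Suppose $y_1,y_2$ solve an equation of the second kind with a symmetric kernel and sources $g_1,g_2$. Moving an endpoint $x$ outwards then changes $\int g_1y_2$ at the rate $y_1(x)y_2(x)$. In particular $m'(\Lambda)=2\rho(\Lambda)Z(\Lambda)$, which is nonzero at $\Lambda=0$. So $F$ is holomorphic in $m$ near $0$.

\subsubsection*{The curve of roots}
Let $p=2\pi\int_0^\lambda a$ and $\theta=2\pi\int_0^\lambda K$. Define $k(t)=p(\lambda)$ by $\int_0^\lambda\rho=mt/2$. Integrating \eqref{particles} gives
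\begin{equation}\label{curve}
k(t)=\pi mt+m\int_0^1\Phi(k(t),k(t'))\,dt'\,,\qquad F=-2m\int_0^1(\Delta+\cos k(t))\,dt\,,
\end{equation}
where $\Phi(p(\lambda),p(\mu))=\frac12(\theta(\lambda-\mu)+\theta(\lambda+\mu))$. The recurrence of \cite{gjs} computes the unique power series solution of this equation, written in terms of $\lambda$. Hence \eqref{series} is the Taylor series of $F$.

In terms of momenta, the scattering phase is
\[
e^{i\theta}=\frac{1+e^{i(k+k')}+2\Delta e^{ik}}{1+e^{i(k+k')}+2\Delta e^{ik'}}\,.
\]
Multiplying the expressions for $k'$ and $-k'$ gives
\begin{equation}\label{Phi}
\Phi=\frac1{2i}\log\frac{U+e^{ik}}{U+e^{-ik}}\,,\qquad U=\frac{1+X/Y}{2\Delta}\,,\quad X=\Delta+\cos k\,,\quad Y=\Delta+\cos k'\,.
\end{equation}

\subsubsection*{The holes}
Let $\Delta>0$, so that $b>1$, and set $\beta=\pi/b$. The density at zero field is $\rho_\infty=1/(2\cosh\pi\lambda)$. The resolvent kernel, defined by $\hat R=\hat K/(1+\hat K)$, is
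\begin{equation}\label{S}
R=\rho_\infty*S\,,\qquad S(\lambda)=\frac1{2b}\,\frac{\sin\beta}{\sinh^2\beta\lambda+\sin^2\frac\beta2}\,,
\end{equation}
with $S=a_0$ for $b=\infty$. Thus $R$ is positive, even, and decreasing on $[0,\infty)$, with mass $r=\frac12(1-\frac1b)$. It is holomorphic for $|\Im\lambda|<1$, and extends to $\Re\lambda>0$ by
\begin{equation}\label{shift}
R(\lambda+i)+R(\lambda)=S(\lambda+\tfrac i2)\,.
\end{equation}

On $(0,\infty)$, let $W$ and $H$ be the operators with kernels $R(s-t)$ and $R(2\Lambda+s+t)$. We write $\langle g_1,g_2\rangle=\int_0^\infty g_1g_2$, without complex conjugation. Extend $\rho$ and $Z$ to the real line by \eqref{particles}, and invert $1+K$ on the whole line. The functions $y(s)=\rho(\Lambda+s)$ and $z(s)=Z(\Lambda+s)/(1-r)$ then satisfy
\begin{equation}\label{holes}
(1-W-H)y=f\,,\qquad (1-W-H)z=1\,,\qquad f(s)=\rho_\infty(\Lambda+s)\,.
\end{equation}
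Set $q=\langle1,y\rangle=\langle f,z\rangle$ and $E=\langle f,y\rangle$. Integration over the line and the endpoint rule give
\begin{equation}\label{qE}
\sigma=2(1-r)q\,,\qquad F-F(\tfrac12)=4\pi JE\,,\qquad \frac{dE}{dq}=\frac{y(0)}{z(0)}\,.
\end{equation}

Finally, let $e_\kappa(s)=e^{-\kappa s}$, $G=(1-W)^{-1}$ and $u_\kappa=(Ge_\kappa)(0)>0$. The endpoint rule and the translation invariance of $R(s-t)$ give
\begin{equation}\label{G}
\langle e_\kappa,Ge_{\kappa'}\rangle=\frac{u_\kappa u_{\kappa'}}{\kappa+\kappa'}\,.
\end{equation}
Taking $\kappa'=0$ and $\kappa\to0$ shows that $u_0^2=(G1)(\infty)=1/(1-r)$.

\section{Holomorphy of the free energy in the disc}

Throughout this section $0<\Delta\le1$.

\subsection{The left half-disc}

The following argument is in the spirit of the classical proof that repulsive Bethe equations have only real roots \cite{korepin,gjs2}.

\begin{lemma}\label{left}
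There is $\nu_0<2$ such that $F$ extends holomorphically to $\{\Re m<0,\ |m|<1/\nu_0\}$.
\end{lemma}

\begin{proof}
Set $\nu=-1/m$ and change the sign of $k$. Equation \eqref{curve} becomes
\[
\nu k(t)+\int_0^1\Phi(k(t),k(t'))\,dt'=\pi t\,.
\]
Let $Q=\{0<\Re k<\frac\pi2,\ \Im k>0,\ |k|<4\}$. For $k,k'\in\overline Q$, both $X$ and $Y$ have real part at least $\Delta$ and nonpositive imaginary part. So $\Re(X/Y)>0$ and $\Re U>1/2$. Since $\Re e^{\pm ik}\ge0$, the function $\Phi$ is holomorphic near $\overline Q\times\overline Q$, and $|\Re\Phi|<\pi/2$. We examine it for $k\in\partial Q$, $k'\in\overline Q$ and $0\le t\le1$.

(a) If $k$ is real, then $\Im U\ge0$. Hence $|U+e^{ik}|\ge|U+e^{-ik}|$ and $\Im\Phi\le0$.

(b) If $k=iv$ with $v>0$, then $|U+e^{-v}|<|U+e^{v}|$, so $\Im\Phi>0$.

(c) Let $k=\frac\pi2+iv$ and write $\Phi=A+iB$. Equation \eqref{Phi} gives $U=\sin(k-\Phi)/\sin\Phi$, so
\[
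\frac12<\Re U=\frac{\sin A\cos A\cosh v}{\sin^2A+\sinh^2B}\,.
\]
Therefore $0<A<\pi/2$ and $\sinh^2B<\sin2A\cosh v$. If $\cosh v\le2$, this gives $B^2<4A<A(2\pi-A)$. If $\cosh v>2$, it gives $|B|<v$. In both cases
\[
|\pi t-\Phi|^2\le\pi^2-A(2\pi-A)+B^2<\pi^2+4v^2=4|k|^2\,.
\]

(d) Let $|k|=4$ and $v=\Im k$. The ratio in \eqref{Phi} and its inverse have modulus at most $1+4\cosh v\le5e^v$. Hence $|\pi t-\Phi|\le\frac{3\pi}2+2+\frac12\log5<2|k|$.

By compactness, there is $\nu_0<2$ such that $|\pi t-\Phi|<\nu_0|k|$ in cases (c) and (d).

Now let $\Re\nu>0$, $\Im\nu\le0$ and $|\nu|>\nu_0$. Starting from $k_0=0$, we define $k_{j+1}(t)$ for $0<t\le1$ as the zero in $\overline Q$ of
\[
g(k)=\nu k+\int_0^1\Phi(k,k_j(t'))\,dt'-\pi t\,.
\]
Let us check that there is exactly one. If $\Im\nu<0$, then (a)--(d) and $g(0)=-\pi t$ show that $g\ne0$ on $\partial Q$. With the function $k_j$ held fixed, the number of zeros in $Q$ is therefore independent of $\nu$. Letting $\nu\to\infty$ along a ray shows that there is one zero, and that it is simple. If $\nu$ is real, then $k_j$ is real by induction. The same count applies to the domain formed by $Q$, its mirror image and the segment between them, and the unique zero is real.

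By induction $k_j(t)$ is thus continuous in $\nu$, holomorphic for $\Im\nu<0$, and real for real $\nu$. By Schwarz reflection it is holomorphic for $\Re\nu>0$, $|\nu|>\nu_0$, and it is bounded by $4$. The functions $-2m\int_0^1(\Delta+\cos k_j)\,dt$ are then holomorphic and uniformly bounded in the half-disc. For small $m$ one has $k_j=O(m)$ and the iteration is a contraction, so they converge to $F$. Vitali's theorem concludes the proof.
\end{proof}

\subsection{A domain for the Fermi rapidity}

Consider the curve
\begin{equation}\label{ellipse}
|2\Lambda+i|+|2\Lambda-i|=2.2\,|2\Lambda|\,.
\end{equation}
It passes just below the singular point $i/2$. It first meets the line $\Im\Lambda=1/2$ at $\Lambda_*=x_*+i/2$ and at $-\bar\Lambda_*$, where $x_*=0.1268\ldots$ and $|\Lambda_*|=0.5158\ldots$ Let $\Omega\ni0$ be the domain, symmetric about the real axis, whose upper boundary consists of
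\begin{itemize}
\item $\Gamma_1$, the half-line from $+\infty+i/2$ to $\Lambda_*$;
\item $\Gamma_2$, the arc of \eqref{ellipse} from $\Lambda_*$ to $-\bar\Lambda_*$ passing just below $i/2$;
\item $\Gamma_3$, the arc of the circle $|\Lambda|=|\Lambda_*|$ from $-\bar\Lambda_*$ to $-|\Lambda_*|$.
\end{itemize}

\begin{lemma}\label{notch}
The functions $m(\Lambda)$ and $F(\Lambda)$ are holomorphic near $\overline\Omega$. On $\Gamma_2$ one has $|m|>1/2$ and $\Im m>0$. On $\Gamma_3$ one has $\Re m<0$.
\end{lemma}

The proof is a direct estimate, given in the Appendix. On $\Gamma_1$ no such estimate can work, since $m\to1/2$ there. We determine a sign instead.

\begin{lemma}\label{line}
On $\Gamma_1$ one has $\Re m>1/2$.
\end{lemma}

\begin{proof}
Let $\Lambda=x+i/2$ with $x\ge x_*>1/8$. Then $f=-if_0$, where
\[
f_0(s)=\frac1{2\sinh\pi(x+s)}=\sum_{j\ge0}e^{-(2j+1)\pi(x+s)}\,.
\]
For $u>0$ write $S(u+\frac i2)=S_1(u)-iS_2(u)$, with
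\begin{equation}
S_1(u)=\frac1{2b}\,\frac{\sin\beta\cos\beta}{\sinh^2\beta u+\sin^2\beta}\,,\qquad S_2(u)=\frac2b\sum_{j\ge1}\sin^2(j\beta)\,e^{-2j\beta u}\,.
\end{equation}
For $b=\infty$ the sum becomes $\frac1\pi\int_0^\infty\sin^2(\frac\kappa2)e^{-\kappa u}d\kappa$. By \eqref{shift}, $H=H_1-iH_2$, where $H_1$ and $H_2$ have the kernels $S_1-R$ and $S_2$ evaluated at $2x+s+t$.

\emph{Step 1: norms.} We use operator norms on $L^\infty$. The kernels are symmetric, so the same bounds hold on $L^1$ and $L^2$. First,
\[
\|H_2\|=\frac1{4\pi}\log\Big(1+\frac{\sin^2\beta}{\sinh^22\beta x}\Big)<\frac{\log17}{4\pi}<\frac14\,,\qquad \int_0^\infty|S_1|=\Big|\frac14-\frac1{2b}\Big|\,.
\]
Let $T(u)=\int_u^\infty R$. The kernel $R(s-t)-R(2x+s+t)$ is nonnegative, and its integral over $t$ is $r-T(s)-T(2x+s)$. For $b<2$ this gives $\|W+H_1\|\le r+\frac1{2b}-\frac14=\frac14$.

For $b\ge2$ one has $0\le S_1\le S$. Also $2T(u)\ge\int_u^\infty S$ for $u\ge0$. This follows from \eqref{S}, because $\rho_\infty$ is even with mass $1/2$ and $S$ is even and decreasing on $[0,\infty)$. So $W+H_1$ has a nonnegative kernel, and $\|W+H_1\|\le r\le\frac12$.

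In both cases $\|W+H\|<\frac34$ and $\|W-H_1\|\le r+\frac14\le\frac34$. The first bound shows that \eqref{holes} and \eqref{qE} continue analytically along $\Gamma_1$ from large $\Re\Lambda$.

\emph{Step 2: $\Re z>0$.} Let $L=1-W-H_1$. The real and imaginary parts of \eqref{holes} are
\[
L\,\Re z=1+H_2\Im z\,,\qquad L\,\Im z=-H_2\Re z\,.
\]
For $b\ge2$ we have $\|z\|_\infty\le4$, so $1+H_2\Im z>0$, and $L^{-1}$ preserves positivity. For $b<2$ we have $\|W+H\|<\frac12$, so $\|z-1\|_\infty<1$.

\emph{Step 3: $\langle e_\kappa,L^{-1}e_{\kappa'}\rangle>0$ for all $\kappa,\kappa'>0$.} We use an identity of the kind familiar for Krein systems \cite{denisov}. Let $\tilde L=1-W+H_1$, $v_\kappa=L^{-1}e_\kappa$ and $\tilde v_\kappa=\tilde L^{-1}e_\kappa$. Write the kernel of $H_1$ as $\eta(s+t)$. Differentiating $Lv_\kappa=e_\kappa$ in $s$ and integrating by parts gives
\[
\tilde Lv_\kappa'=-\kappa e_\kappa+(R-\eta)\,v_\kappa(0)\,.
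\]
Pair this with $\tilde v_\kappa$, and use $\tilde v_\kappa(0)=1+\langle R-\eta,\tilde v_\kappa\rangle$. We get
\[
v_\kappa(0)\,\tilde v_\kappa(0)=\kappa\,\langle e_\kappa,(L^{-1}+\tilde L^{-1})e_\kappa\rangle>0\,,
\]
since $L$ and $\tilde L$ are positive definite by Step 1. So $v_\kappa(0)$ never vanishes, and its sign does not depend on $\kappa$. By the endpoint rule,
\[
\frac d{dx}\Big(e^{-(\kappa+\kappa')x}\langle e_\kappa,L^{-1}e_{\kappa'}\rangle\Big)=-e^{-(\kappa+\kappa')x}\,v_\kappa(0)\,v_{\kappa'}(0)<0\,.
\]
The differentiated quantity tends to $0$ as $x\to\infty$, so it is positive.

\emph{Step 4.} Both $f_0$ and $S_2$ are positive superpositions of the functions $e_\kappa$. Step 3 therefore gives $H_2L^{-1}f_0>0$ pointwise. With Step 2,
\[
\Re q=\langle f_0,\Im z\rangle=-\langle H_2L^{-1}f_0,\Re z\rangle<0\,.
\]
By \eqref{qE}, this means $\Re\sigma<0$.
\end{proof}

\subsection{The right half-disc and the zero-field point}\label{right}

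Let $\Re\Lambda\to\infty$ with $\Im\Lambda$ bounded. Then $\|H\|\to0$, so $y\sim e^{-\pi\Lambda}Ge_\pi$ and $z\to G1$. By \eqref{G},
\begin{equation}\label{large}
q\sim\frac{u_0u_\pi}{\pi}\,e^{-\pi\Lambda}\,,\qquad E=O(q^2)\,,\qquad \frac{dE}{dq}\sim\frac{\pi q}{u_0^2}\,.
\end{equation}

Let $V=\{|m|\le\frac12,\ \Re m\ge0\}$. Cut $\Omega$ at $\Re\Lambda=x_1$, with $x_1$ large, and follow $m$ along the upper half of the boundary. It starts on the positive real axis and stays close to $1/2$ on the cut. It then has $\Re m>1/2$, then $\Im m>0$, then $\Re m<0$, and it ends on the negative real axis. So its argument increases by $\pi$. By symmetry, the image of the whole boundary winds once around $0$.

By Lemmas \ref{notch} and \ref{line}, this image meets $V$ only in a small disc around $1/2$, which shrinks as $x_1\to\infty$. Every point of $V\setminus\{1/2\}$ therefore has exactly one preimage in $\Omega$, and this preimage is simple. So $\Lambda(m)$ and $F(m)$ are holomorphic near $V\setminus\{1/2\}$. For real $m$ the preimage is the physical Fermi rapidity.

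By \eqref{large} and Rouch\'e's theorem, $\sigma(\Lambda)$ can also be inverted for small $|\sigma|$ and $|\arg\sigma|<\pi$. This branch agrees with the previous one for $\sigma>0$. Together with Lemma \ref{left}, we have shown that $F$ is holomorphic in a disc of radius larger than $1/2$, slit along $[1/2,\infty)$. Moreover $F-F(1/2)=O(\sigma^2)$ at the tip of the slit.

We now use the transfer theorem of Flajolet and Odlyzko \cite{fo}. Let $g(\zeta)=\sum g_n\zeta^n$ be holomorphic in a disc of radius larger than $1$, slit along $[1,\infty)$. As $\zeta\to1$ in this domain,
\begin{equation}\label{transfer}
\begin{aligned}
g=O\big((1-\zeta)^2\big)\ &\Longrightarrow\ g_n=O(n^{-3})\,,\\
g\sim\frac1{(1-\zeta)\log^2(1-\zeta)}\ &\Longrightarrow\ g_n\sim\frac1{\log^2n}\,.
\end{aligned}
\end{equation}
With $\zeta=2m$, the first line gives $f_n=O(2^nn^{-3})$. This proves part (i) of the Theorem, except for the statement that the radius is not larger than $1/2$.

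\section{Singularities on the real axis}

\subsection{The Heisenberg spin chain}

Here $r=1/2$, $u_0^2=2$, $\sigma=q$ and $h=4\pi y(0)/z(0)$. The kernel is
\[
R(\lambda)=\frac1\pi\int_0^\infty\frac{\cos\omega\lambda}{1+e^\omega}\,d\omega\,.
\]
Rotating the contour for each exponential in the cosine shows that $R\sim1/(4\pi\lambda^2)$ in the sector $|\arg\lambda|\le\pi/4$.

Let $\Lambda\to\infty$ in this sector. Since $(G1)(\infty)=2$, the function $\Lambda Hz$ is bounded and tends pointwise to $1/4\pi$. Also $\|Hy\|_\infty=O(\Lambda^{-2}e^{-\pi\Lambda})$. By dominated convergence,
\[
z(s)=(G1)(s)\Big(1+\frac{1+o(1)}{4\pi\Lambda}\Big)\,,\qquad y(0)=u_\pi e^{-\pi\Lambda}\big(1+O(\Lambda^{-2})\big)\,,
\]
where the $o(1)$ is pointwise and bounded in $s$. Inserting this into $q=\langle f,z\rangle$ gives
\begin{equation}
\ell:=\log\frac1\sigma=\pi\Lambda+\text{const}+O(\Lambda^{-1})\,,\qquad \chi:=\frac h\sigma=2\pi^2-\frac{\pi+o(1)}{\Lambda}\,.
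\end{equation}
On the real axis this is the known logarithmic correction to the susceptibility \cite{griffiths,yy}.

Since the estimates hold in a sector, Cauchy's inequalities allow us to differentiate them for bounded $\Im\Lambda$. We get $\partial_\ell\chi\sim\pi^2/\ell^2$ and $\partial_\ell^2\chi=O(\ell^{-3})$. Therefore
\[
F'''(m)=-\frac{d^2h}{d\sigma^2}=\frac{\partial_\ell\chi-\partial_\ell^2\chi}{\sigma}\sim\frac{\pi^2}{\sigma\log^2\sigma}\,.
\]
The second line of \eqref{transfer} gives $8n^32^{-n}f_n\sim2\pi^2/\log^2n$. This is part (ii), and it shows that the radius is exactly $1/2$. Summing the tail, with $F(1/2)=-2\log2$, we find
\begin{equation}
-2\log2-\sum_{j\le n}\frac{f_j}{2^j}\sim\frac{\pi^2}{8n^2\log^2n}\,.
\end{equation}

\subsection{The XXZ spin chain with $0<\Delta<1$}

A singularity at $m=1/2$ is expected from the low-field expansion \cite{lukyanov}. The following test avoids computing this expansion, and covers the values of $\gamma$ at which its exponents are integers.

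Compare a large real $\Lambda$ with $\Lambda+id$, for fixed real $d$. Denote quantities at $\Lambda+id$ by primes, and differences by $\delta$. From \eqref{holes},
\begin{equation}\label{delta}
\delta q=\langle z',\delta f+\delta H\,y\rangle\,,\qquad \delta E=\langle y+y',\delta f\rangle+\langle y',\delta H\,y\rangle\,.
\end{equation}
Suppose that $E$ is a holomorphic function of $q$ near $0$. If $0\ne\delta q=o(q)$, we must then have
\begin{equation}\label{test}
\frac{\delta E}{\delta q}\sim\frac{dE}{dq}=\frac{y(0)}{z(0)}\,.
\end{equation}

Take $d=2$, so that $\delta f=0$. From \eqref{shift} and the expansion $S(u)=\frac2b\sum_{j\ge1}\sin(j\beta)e^{-2j\beta u}$, we get
\[
R(u+4i)-R(u)=\sum_{j\ge1}c_je^{-2j\beta u}\,,\qquad c_j=-\frac2b\sin(j\beta)\,e^{-ij\beta}(1-e^{-2ij\beta})(1+e^{-4ij\beta})\,.
\]
Here $c_1\ne0$ unless $\beta=\pi/4$ or $3\pi/4$, and in those two cases $c_2\neq0$. To leading order, $\delta H$ thus has the kernel $c\,e^{-2\mu\Lambda}e_\mu(s)e_\mu(t)$, with $c\ne0$ and $\mu>0$. Equations \eqref{delta} and \eqref{G} give $0\ne\delta q=o(q)$ and
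\[
\frac{\delta E}{\delta q}\sim\frac{\langle e_\mu,y\rangle}{\langle e_\mu,z\rangle}\sim\frac{\mu}{\pi+\mu}\,\frac{y(0)}{z(0)}\,.
\]
This contradicts \eqref{test}. So $m=1/2$ is a singular point, and part (i) is proved.

\subsection{The XXZ spin chain with $-1<\Delta<0$}

Now $0<b<1$, and we continue $F$ to negative $m$. Changing $\Lambda$ into $-\Lambda$ in \eqref{particles} changes the signs of $K$, $m$ and $F$. The new kernel $-K$ is positive with mass less than $1$, so the solution is analytic for all real $\Lambda\ge0$. Equations \eqref{holes}, \eqref{G} and \eqref{delta} hold with
\[
\hat R=\frac{\sinh((1-b)\omega/2)}{2\cosh(b\omega/2)\sinh(\omega/2)}\,,\qquad \hat\rho_\infty=\frac{\sinh(b\omega/2)}{2\cosh(b\omega/2)\sinh(\omega/2)}\,.
\]
As in \eqref{S}, $R$ and $\rho_\infty$ are convolutions of positive functions. Their masses are $r=(1-b)/2$ and $b/2$. The first two relations in \eqref{qE} become
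\[
m=-\frac b2+2(1-r)q\,,\qquad F=\text{const}-4\pi JE\,.
\]
Since $dq/d\Lambda=-y(0)z(0)<0$, the density $m$ decreases from $0$ to $-b/2$ as $\Lambda$ goes from $0$ to $\infty$.

Suppose that the radius of \eqref{series} exceeds $b/2$. The series then represents $F$ on this whole interval, so $E$ is holomorphic in $q$ near $0$. We show that this is impossible.

The expansions of $R$ and $\rho_\infty$ at large $\Re\lambda$, with $\Im\lambda$ bounded, are obtained by deforming the Fourier contour and taking residues. A simple pole at $\omega=i\mu$ contributes $c\,e^{-\mu\lambda}$, and a double pole contributes $(c\lambda+c')e^{-\mu\lambda}$. The possible $\mu$ are the multiples of $2\pi$ and the odd multiples of $\pi/b$. Both $2\pi$ and $\pi/b$ occur for $\rho_\infty$.

Assume first that $b\ne1/2$, and let $\mu_0<\mu_1$ be these two numbers. All poles below $\mu_1$ are simple and lie at multiples of $\mu_0$. The pole of $\hat\rho_\infty$ at $\mu_1$ is either double or not at a multiple of $\mu_0$. With $d=2\pi/\mu_0$ we therefore have
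\[
\delta f\sim c\,e^{-\mu_1\Lambda}e_{\mu_1}\quad(c\ne0)\,,\qquad \|\delta H\|=O(\Lambda e^{-2\mu_1\Lambda})\,,
\]
while $y$ is asymptotic to a nonzero multiple of $e^{-\mu_0\Lambda}Ge_{\mu_0}$. Hence $0\ne\delta q=o(q)$ and
\[
\frac{\delta E}{\delta q}\sim\frac{2\langle e_{\mu_1},y\rangle}{\langle e_{\mu_1},z\rangle}\sim\frac{2\mu_1}{\mu_0+\mu_1}\,\frac{y(0)}{z(0)}\,,
\]
which contradicts \eqref{test}.

If $b=1/2$, then $\rho_\infty=2\lambda/\sinh2\pi\lambda$. Up to exponentially small relative errors, and with $\mu=2\pi$,
\[
y(0)=-4\partial_\mu\big(u_\mu e^{-\mu\Lambda}\big)\,,\qquad q=-4u_0\,\partial_\mu\big(u_\mu e^{-\mu\Lambda}/\mu\big)\,,\qquad z(0)=u_0\,.
\]
So
\[
\frac{q}{dE/dq}=\frac{u_0^2}{\mu}\Big(1+\frac1{\mu\Lambda}+O(\Lambda^{-2})\Big)\,.
\]
If $E$ were holomorphic in $q$, the left-hand side would reach its limit with an error $O(q)$, which is exponentially small. This proves part (iii).

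\subsection{Radius of convergence of the series $\sigma(\sqrt{h_c-h})$}

In \cite{gjs}, the relation $h=-F'(m)$ is inverted to give $\sigma$ as a series in $\sqrt{h_c-h}$. It is argued there that this series still converges at slightly negative $h$ when $\Delta\lesssim0.6$. In fact, \emph{for every $0<\Delta\le1$ its radius of convergence is at most $\sqrt{h_c}$.}

Indeed, $F$ is convex and analytic on $(0,1/2)$, so $h$ decreases there from $h_c$ to $0$. If the radius were larger than $\sqrt{h_c}$, the series would represent $\sigma$ on this whole range, and $\sigma$ would be holomorphic in $h$ at $h=0$. Its derivative there would be nonzero by \eqref{large}. Then $F'$ would be holomorphic at $m=1/2$, which we have excluded. This does not rule out convergence at $h=0$ itself.

\section{Conclusion}

For $0\le\Delta\le1$, the coefficients $f_n$ give the entire magnetization curve through the convergent representation
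\[
\sigma=\tfrac12-m\,,\qquad h=-\sum_{n\ge1}nf_nm^{n-1}\,,\qquad 0\le m\le\tfrac12\,.
\]
For $0<\Delta\le1$, the only singularity of $F$ in the closed disc $|m|\le1/2$ is the zero-field point. For every $-1<\Delta<0$, the series diverges on part of the physical range.

We have not determined the exact radius for $\Delta<0$, where complex singularities may come closer to the origin than $-b/2$. Nor have we determined for which $\Delta$ the inverted series $\sigma(\sqrt{h_c-h})$ reaches $h=0$.

\appendix
\subsection*{Appendix: Proof of Lemma \ref{notch}}

\subsubsection*{Comparison with the Heisenberg chain}
Write $\tilde K=K-K(0)$, and $\tilde K_0=K_0-K_0(0)$. Euler's product for the sine gives the following products over $M=j(b+1)>2$, $j\ge1$, with $\zeta=\lambda^2+1$ and $\zeta'=\lambda^2+\frac14$:
\[
\frac{a_0}a=\prod_M\Big(1+\frac{\zeta'}{M^2-M}\Big)\Big(1+\frac{\zeta'}{M^2+M}\Big)\,,\qquad
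\frac{K_0}K=\prod_M\Big(1+\frac{\zeta}{M^2-2M}\Big)\Big(1+\frac{\zeta}{M^2+2M}\Big)\,,
\]
\[
\frac{\tilde K}{\tilde K_0}=\frac K{K_0}\prod_M\Big(1+\frac\zeta{M^2-1}\Big)^2\,.
\]
For $\Re\zeta\ge0$, the function $v\mapsto\log|1+e^v\zeta|$ is nonnegative, nondecreasing and convex. Also $(M^2-2M)(M^2+2M)\le(M^2-1)^2$. Hence
\begin{equation}\label{dom}
|a|\le|a_0|\ \text{ for }|\Im\lambda|\le\tfrac12\,,\qquad |K|\le|K_0|\,,\ |\tilde K|\le|\tilde K_0|\ \text{ for }|\Im\lambda|\le1\,.
\end{equation}
Since $|\Im\Lambda|\le1/2$ on $\overline\Omega$, these bounds apply to all the integrals below.

\subsubsection*{Invertibility}
Set $w=i/(2\Lambda)=\cosh(\xi+i\eta)$. The curve \eqref{ellipse} is the ellipse $\cosh\xi=1.1$. On it, with $C=\cos^2\eta$,
\[
|w|^2=0.21+C\,,\qquad |w^2-1|=1.21-C\,.
\]
The line $\Im\Lambda=1/2$ is $\Re w=|w|^2$. It meets the ellipse at $\cos\eta=(1.1\pm\sqrt{0.37})/2$, that is, at $|\Re\Lambda|=x_*$ and $|\Re\Lambda|=0.82\ldots$ In particular $C\ge0.729$ on $\Gamma_2$.

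Along the segment $\lambda=\Lambda s$, $-1\le s\le1$,
\begin{equation}\label{a0}
|a_0|\,|d\lambda|=\frac{|w|\,ds}{\pi|w^2-s^2|}\le\frac1{2\pi}\Big(\frac1{|w-s|}+\frac1{|w+s|}\Big)ds\,.
\end{equation}
We use Neumann's formula for Legendre functions,
\[
\int_{-1}^1\frac{P_j(s)\,ds}{|w-s|}=2P_j(\cos\eta)\,Q_j(\cosh\xi)\,,
\]
with $Q_0(1.1)=\frac12\log21$ and $Q_2(1.1)=1.315\,Q_0(1.1)-1.65$. It gives
\begin{equation}\label{moments}
\begin{aligned}
\int|a_0|\,|d\lambda|&\le\frac{\log21}\pi<0.97&&\text{for }\cosh\xi\ge1.1\,,\\
\int s^2|a_0|\,|d\lambda|&\le\frac{0.7804+0.7036\,C}\pi<0.473&&\text{for }\cosh\xi=1.1\,.
\end{aligned}
\end{equation}

The domain $\overline\Omega$ is star-shaped about $0$, and its boundary points with $|\arg\Lambda|\ge\pi/4$ satisfy $\cosh\xi\ge1.1$. For $\Gamma_1$ this follows from the two intersection points above. For $\Gamma_3$ it holds because $|w-1|+|w+1|$ grows when $w$ turns towards the imaginary axis. So every point of $\overline\Omega$ satisfies $\cosh\xi\ge1.1$ or $|\arg\Lambda|\le\pi/4$.

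In the first case, the $L^\infty$ norm of the operator $K$ is at most $\int_{-2\Lambda}^{2\Lambda}|K_0||d\lambda|=\int_{-\Lambda}^\Lambda|a_0||d\lambda|<1$. In the second case, $K$ is the compact restriction to $-1\le s\le1$ of the Fourier multiplier $\hat K(|\omega|/\Lambda)$. This multiplier has modulus less than $1$ for $\omega\ne0$, because $|\sinh|$ increases along rays of argument at most $\pi/4$ in absolute value. For $\Delta=1$ it is simply $e^{-|\omega|/\Lambda}$. In both cases $1+K$ is invertible, which proves the holomorphy.

\subsubsection*{An approximation of $m$ on $\Gamma_2\cup\Gamma_3$}
Let $c=\gamma\cot\gamma=\pi K(0)$ and $\tau=(2\gamma/\pi)^2$. Then $0\le\tau<1$ and $0<c\le1-\gamma^2/3\le1-0.82\tau$. With $\tilde Z=(1+\tilde K)^{-1}1$, we have
\[
m=\frac{\mathcal N}{\mathcal D}\,,\qquad \mathcal N=\int_{-\Lambda}^\Lambda a\tilde Z\,,\qquad \mathcal D=1+\frac c\pi\int_{-\Lambda}^\Lambda\tilde Z\,.
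\]
By \eqref{dom}, the absolute row integral of $\tilde K$ at $\lambda=\Lambda s$ is at most
\[
B(s)=\psi\Big(\frac{1+s}2\Big)+\psi\Big(\frac{1-s}2\Big)\,,\qquad \psi(v)=\int_0^v\frac{t^2\,dt}{\pi|w|\,|w^2-t^2|}\,.
\]

On $\Gamma_2$, using \eqref{moments} and checking the worst case $C=0.729$,
\[
\psi(1)\le\frac{0.7804+0.7036\,C}{2\pi(0.21+C)}<0.22\,,\qquad \psi'(1)=\frac1{\pi\sqrt{0.21+C}\,(1.21-C)}>0.66\,.
\]
Since $|w^2-v^2|$ is convex in $v^2$, the subset of $(0,1]$ where $\psi'(v)\ge0.66\,v^2$ is an interval containing $1$. So $\psi(v)-0.22\,v^3$ first decreases and then increases. It is nonpositive at both ends, hence on all of $[0,1]$. Therefore
\begin{equation}\label{B}
B(s)\le0.22\,\frac{1+3s^2}4\,,\qquad |\tilde Z(\Lambda s)-1|\le\frac{B(s)}{0.78}\,.
\end{equation}
On $\Gamma_3$, $|w|$ is constant and $|w^2-t^2|$ is at least its value at $-\bar\Lambda_*$. So \eqref{B} and the numerical bounds $0.97$ and $0.473$ in \eqref{moments} hold there as well. On both arcs $|\Lambda|<0.516$, and we obtain
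\begin{equation}\label{ND}
\Big|\mathcal N-\int_{-\Lambda}^\Lambda a\Big|\le\frac{0.22}{0.78}\cdot\frac{0.97+3\cdot0.473}4<0.17\,,\qquad \Big|\mathcal D-1-\frac{2c\Lambda}\pi\Big|\le0.0464\,c\,.
\end{equation}
In particular $|\mathcal D-1|\le0.375\,c$. The angle $\vartheta=\arg\mathcal D$ thus satisfies $|\sin\vartheta|\le0.375\,c$ and $\cos\vartheta\ge0.927$.

Let $P=\int_{-\Lambda}^\Lambda a_0=\frac2\pi\arctan2\Lambda$ and $\varphi(v)=\log(\gamma v/\sin\gamma v)$. With $u=1/w$,
\[
\int_{-\Lambda}^\Lambda a=P-\frac i\pi\Big[\varphi\Big(\frac{1+u}2\Big)-\varphi\Big(\frac{1-u}2\Big)\Big]\,.
\]
The bracket is a power series in $u$ and $\gamma^2$ with nonnegative coefficients, and it vanishes at $\gamma=0$. As $|u|<1.032$, its modulus is at most $\tau\log(1.596/\sin1.596)<0.149\,\pi\tau$. Hence
\begin{equation}\label{NP}
|\mathcal N-P|\le0.17+0.149\,\tau\,.
\end{equation}

\subsubsection*{The arc $\Gamma_2$}
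Here $P=\frac{2i}\pi v$ with $v=\log\coth\frac{\xi+i\eta}2$, so that
\[
\Im P=\frac1\pi\log\frac{1.1+\cos\eta}{1.1-\cos\eta}\,,\qquad |\Re P|=\frac2\pi\arctan\frac{|\sin\eta|}{\sqrt{0.21}}\,.
\]
Moreover $\partial_\eta\log|v|=\Im(\sinh v/v)$. Since $\Re v>0$ and $|\Im v|<\pi/2$, this has the sign of $\Im v$, which is that of $-\eta$. So $\Im P$ and $|P|$ decrease with $|\eta|$, while $|\Re P|$ increases. At $\Lambda_*$,
\[
P=\frac12+\frac{\arctan x_*}\pi+\frac i{2\pi}\log\Big(1+\frac1{x_*^2}\Big)=0.5401\ldots+0.6598\ldots i\,.
\]
On $\Gamma_2$ we therefore have $|P|\ge0.852$, $\Im P\ge0.659$ and $|\Re P|\le0.541$.

Also $|\Re\Lambda|\le x_*$ on $\Gamma_2$, so $|1+2c\Lambda/\pi|^2\le1+0.27\,c$. By \eqref{ND}, $|\mathcal D|\le1+0.182\,c$. With \eqref{NP},
\[
|\mathcal N|-\tfrac12|\mathcal D|\ge0.852-0.17-0.149\,\tau-0.5-0.091\,(1-0.82\,\tau)>0.01\,,
\]
\[
\Im(\mathcal Ne^{-i\vartheta})\ge0.659\cdot0.927-0.541\cdot0.375-0.319>0\,.
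\]
These two inequalities say that $|m|>1/2$ and $\Im m>0$.

\subsubsection*{The arc $\Gamma_3$}
Since $|2\Lambda|>1$ and $\Re\Lambda<0$, we have $\Re P\le-1/2$. Along the arc, $\Im P=\frac1\pi\log\big|\frac{1+u}{1-u}\big|$ decreases from $0.6598\ldots$ to $0$. Therefore
\[
\Re(\mathcal Ne^{-i\vartheta})\le-0.5\cdot0.927+0.66\cdot0.375\,(1-0.82\,\tau)+0.17+0.149\,\tau<-0.04\,,
\]
and $\Re m<0$. \qed

\end{document}
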